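\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ec}{E_{\rm crit}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Minimal mass blow-up for NLS with delta potential]{Minimal mass blow-up solutions for the $L^2$-critical NLS with the delta potential: global continuation and blow-up in infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H^1$ solutions of
$$i\partial_tu+\partial_x^2u+\mu\delta u+|u|^4u=0,\qquad x\in\R,$$
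whose mass is that of the ground state $Q$. For $\mu>0$, Tang and Xu constructed radial solutions of this mass and of any energy which blow up in finite time. Their result describes a short interval before the blow-up time. We obtain global results, without symmetry assumptions.

First, every minimal mass solution which blows up in finite time is global and bounded in the opposite time direction, where it radiates mass at arbitrarily large speeds. Second, the attractive potential produces another kind of minimal mass blow-up: for every $x_0\ne0$ there is a global solution which concentrates at $x_0$ with
$$\|\partial_xu(t)\|_2=\frac{\|Q'\|_2}{|x_0|}\Big(\log t+\frac52\log\log t\Big)+O(1).$$
Last, this is the only regime in which $\|\partial_xu(t)\|_2\to\infty$ as $t\to\infty$ at the minimal mass. In particular, such a blow-up requires $\mu>0$ and zero energy. For $\mu>0$, radial global solutions of minimal mass are bounded in $H^1$.
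\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{nls}
i\partial_tu+\partial_x^2u+\mu\delta u+|u|^4u=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $\mu\in\R$ and $\delta$ is the Dirac mass at the origin. The operator $H=-\partial_x^2-\mu\delta$ has form domain $H^1(\R)$, and functions in its domain satisfy $u_x(0+)-u_x(0-)=-\mu u(0)$. The potential is attractive if $\mu>0$ and repulsive if $\mu<0$. We use the following standard local theory, see \cite{Ca,FOO,GLR}.

\begin{proposition}\label{lwp}
For each datum in $H^1(\R)$, equation \eqref{nls} has a unique maximal solution $u\in C(I,H^1)\cap C^1(I,H^{-1})$. The solution exists and is bounded on an interval around the initial time whose length, like the bound, depends only on the $H^1$ norm of the datum. In particular $\|u_x(t)\|_2\to\infty$ at a finite endpoint of $I$. The mass $\|u\|_2^2$ and the energy
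$$E(u)=\Ec(u)-\frac\mu2|u(t,0)|^2,\qquad \Ec(u)=\frac12\|u_x\|_2^2-\frac16\|u\|_6^6,$$
are conserved.
\end{proposition}

\subsection{The case $\mu=0$}
Let $Q(x)=3^{1/4}(\cosh2x)^{-1/2}$ and $M=\|Q\|_2^2$. The sharp Gagliardo--Nirenberg inequality \cite{We83} reads
\begin{equation}\label{GN}
\Ec(f)\ge\tfrac12\|f'\|_2^2\big(1-\|f\|_2^4/M^2\big).
\end{equation}
For every $\mu$, it implies that solutions of mass less than $M$ are global and bounded in $H^1$. We call a maximal $H^1$ solution of mass $M$ a \emph{threshold solution}. When $\mu=0$, Merle \cite{Me} proved that the threshold solutions which blow up in finite time are the pseudo-conformal transforms of $e^{it}Q$. Their behavior in the opposite time direction can be read from the explicit formula. By Dodson's classification \cite{Do}, no threshold solution blows up in infinite time.

\subsection{The case $\mu\ne0$}
The pseudo-conformal symmetry is now lost. Tang and Xu \cite{TX} showed that radial threshold solutions are global and bounded when $\mu<0$. Their main result concerns the attractive case.

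\begin{theorem}[\cite{TX}, \cite{GLR}]\label{thm:TX}
Let $\mu>0$ and $E_0\in\R$. There are $t_0<0$ and a radial solution of \eqref{nls} on $[t_0,0)$, of mass $M$ and energy $E_0$, such that $\|u_x(t)\|_2\approx|t|^{-2/3}$ as $t\to0^-$.
\end{theorem}

The construction follows \cite{RS,LMR}. Genoud, Le Coz and Royer \cite{GLR} pointed out that some steps of \cite{TX} treat $\delta$ only formally, and gave a proof which also covers star graphs. Buratti, Genoud and Georgiev \cite{BGG} constructed, for all $\mu$, threshold solutions which blow up in finite time at a given point $x\neq0$ with the pseudo-conformal speed.

These results are local near the blow-up time, and they leave two questions open. What becomes of these solutions far from the blow-up time? Can a threshold solution blow up in infinite time?

\subsection{Main results}
Our first result applies to all the solutions just mentioned.

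\begin{theorem}\label{thm:A}
Let $\mu\in\R$, and let $u$ be a threshold solution which blows up as $t\to0^-$. Then $u$ is defined on $(-\infty,0)$, and $\sup_{t\le-1}\|u(t)\|_{H^1}<\infty$. Moreover, for every $V>0$ and for both signs,
\begin{equation}\label{rad}
\liminf_{t\to-\infty}\int_{\pm x>V|t|}|u(t,x)|^2\,dx>0.
\end{equation}
\end{theorem}

The second result determines when, where and at what rate blow-up occurs in infinite time.

\begin{theorem}\label{thm:B}
{\rm (i) Existence.} Let $\mu>0$ and $x_0\ne0$. There is a threshold solution, defined for all $t\in\R$, such that $E(u)=0$, $xu(t)\in L^2$ and, as $t\to+\infty$,
\begin{equation}\label{rate}
\|u_x(t)\|_2=\frac{\|Q'\|_2}{|x_0|}\Big(\log t+\frac52\log\log t\Big)+O(1).
\end{equation}
More precisely, there are parameters $\gamma(t)$, $\xi(t)=x_0+O(1/\log t)$ and $\lambda(t)\sim|x_0|/\log t$ such that
\begin{equation}\label{profile}
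\Big\|u(t)-\frac{e^{i\gamma(t)}}{\lambda(t)^{1/2}}Q\Big(\frac{\cdot-\xi(t)}{\lambda(t)}\Big)\Big\|_{H^1}\lesssim\frac1{t\log^2t}.
\end{equation}

{\rm (ii) Classification.} Let $\mu\in\R$, and let $u$ be any forward global threshold solution with $\|u_x(t)\|_2\to\infty$ as $t\to+\infty$. Then $\mu>0$, and $u$ has all the properties in {\rm(i)} for some $x_0\ne0$.

{\rm (iii) One-sidedness.} No threshold solution satisfies $\|u_x(t)\|_2\to\infty$ at both ends, finite or infinite, of its interval of existence.
\end{theorem}

In the radial class of Theorem \ref{thm:TX}, growth along a sequence of times is also impossible.

\begin{theorem}\label{thm:C}
Let $\mu>0$, and let $u$ be a threshold solution which is radial or has negative energy. Then either $u$ is global and $\sup_{t\in\R}\|u(t)\|_{H^1}<\infty$, or, up to time translation and reversal, $u$ is as in Theorem \ref{thm:A}.
\end{theorem}

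\begin{remark}
\begin{enumerate}
\item \emph{Negative energy.} The approximate blow-up law of \cite{TX} is $\lambda_t^2=2\beta/\lambda+8E_0/\|yQ\|_2^2$, with $\beta>0$. For $E_0<0$ it predicts a second collapse in the past. Theorem \ref{thm:A} shows that this collapse never takes place, however negative $E_0$ is.

\item \emph{Blow-up speed.} The regime \eqref{rate} is driven by the interaction of the exponential tail of $Q$ with the potential. Logarithmic concentration caused by exponentially small interactions was found by Martel and Rapha\"el \cite{MaR} for several bubbles in $\R^2$. Chen \cite{Ch} recently obtained it for one bubble on $\mathbb T^2$. Here no refined profile is needed, because the conservation laws alone control the remainder.

\item \emph{Method.} Theorem \ref{thm:A} rests on unique continuation. We adapt the two-time weighted estimate of Kenig, Ponce and Vega \cite{KPV}, and we use a Carleman inequality from \cite{EKPV}. To apply them up to the blow-up time and up to $t=\infty$, we prove a Strichartz bound on half-lines which carry little mass. Its proof uses incoming and outgoing waves in the spirit of \cite{KTV,KLVZ}. Positive energy is excluded in Theorem \ref{thm:B} by means of a momentum corrected by a reflection term, which is analogous to the Dunkl-type operators known for delta interactions \cite{EOS}.

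\item \emph{What is not proved.} We do not prove that $x_0$ determines the solution up to phase and time translation. For non-radial global solutions with $E\ge0$, we do not exclude that $\liminf_{t\to\infty}\|u_x(t)\|_2<\limsup_{t\to\infty}\|u_x(t)\|_2=\infty$.
\end{enumerate}
\end{remark}

\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. We set $\cS=i\partial_t+\partial_x^2$, $D=-i\partial_x$ and $(f,g)=\Re\int f\bar g$. For a threshold solution of energy $E$ we put
$$\rho=|u|^2,\qquad j=2\Im(\bar uu_x),\qquad\Theta(t)=|u(t,0)|^2,\qquad K(t)=\Ec(u(t))=E+\frac\mu2\Theta(t)\ge0.$$
Let $\Lambda=\frac12+y\partial_y$, $L_+=-\partial_y^2+1-5Q^4$ and $L_-=-\partial_y^2+1-Q^4$. Then $Q\approx e^{-|y|}$ and
\begin{equation}\label{alg}
Q'=-\tanh(2y)Q,\quad L_+\Lambda Q=-2Q,\quad L_-(y^2Q)=-4\Lambda Q,\quad(\Lambda Q,y^2Q)=-\|yQ\|_2^2.
\end{equation}
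We freely use time translations and the symmetries $u\mapsto\bar u(-t,x)$ and $u\mapsto u(t,-x)$.

The paper is arranged as follows. Section \ref{s2} collects conservation laws and the modulation decomposition. Section \ref{s3} contains the estimates on half-lines, and Section \ref{s4} proves Theorem \ref{thm:A}. Section \ref{s5} studies the modulation parameters. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{s6}, and the Carleman argument is given in Appendix \ref{app}.

\section{Conservation laws and modulation}\label{s2}

\begin{lemma}
Let $u$ be an $H^1$ solution of \eqref{nls}. For real $a\in W^{1,\infty}(\R)$,
\begin{equation}\label{mass}
\frac d{dt}\int a\rho=\int a'j.
\end{equation}
For real $a\in C^3_b(\R)$ with $a(0)=0$,
\begin{equation}\label{virial}
\frac d{dt}\int aj=4\int a'\Big(|u_x|^2-\frac13|u|^6\Big)-\int a'''\rho-2\mu a'(0)\Theta.
\end{equation}
For real $\chi\in C_c^\infty([0,\infty))$ with $\chi(0)=1$, and $w(t,x)=\bar u(t,-x)$,
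\begin{equation}\label{dunkl}
\frac d{dt}\Big(\int j-2\mu\Im\int_0^\infty\chi uw\Big)=2\mu\Re\int_0^\infty\Big[\chi'(wu_x-w_xu)-\chi(|u|^4-|w|^4)uw\Big].
\end{equation}
\end{lemma}

\begin{proof}
Away from $x=0$ we have $\rho_t=-j_x$ and $j_t=-\mathcal T_x$, where
$$\mathcal T=4|u_x|^2-\rho_{xx}-\tfrac43\rho^3=2|u_x|^2-2\Re(\bar uu_{xx})-\tfrac43\rho^3.$$
At $x=0$ the functions $u$, $u_{xx}$ and $j$ are continuous, while $\rho_x$ jumps by $-2\mu\Theta$. Integration by parts gives \eqref{mass} and \eqref{virial}, as in \cite{LFFKS}.

Let $B=\Re[\bar u(0)(u_x(0+)+u_x(0-))]$. Then $\frac d{dt}\int j=\mathcal T(0+)-\mathcal T(0-)=-2\mu B$. For $x>0$,
$$\partial_t(uw)=i\partial_x(wu_x-w_xu)+i(|u|^4-|w|^4)uw.$$
Hence the boundary term in $\frac d{dt}\Im\int_0^\infty\chi uw$ is $-B$. The two boundary terms cancel in \eqref{dunkl}.

To justify these computations, perform them for $(1+\epsilon H)^{-2}u$. This function takes values in $D(H^2)$ and solves the linear equation with source $(1+\epsilon H)^{-2}(|u|^4u)$. As $\epsilon\to0$, both the function and the source converge in $H^1$, locally uniformly in time, and this allows us to pass to the limit in the three identities.
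\end{proof}

For time dependent weights one adds the terms with $\partial_ta$ or $\partial_t\chi$. From now on $u$ is a threshold solution. If $\phi'=a\in L^\infty$ is real, then for all $\theta\in\R$,
$$0\le\Ec(e^{i\theta\phi}u)=K+\frac\theta2\int aj+\frac{\theta^2}2\int a^2\rho.$$
This gives Banica's inequality \cite{Ba} and, by \eqref{mass}, a bound on the variance:
\begin{equation}\label{banica}
\Big|\int aj\Big|\le\sqrt{8K}\,\|au\|_2,\qquad\Big|\frac d{dt}\|\min(|x|,N)u\|_2\Big|\le\sqrt{8K}\quad(N>0).
\end{equation}

\begin{lemma}\label{mod}
There is $\delta_0>0$ such that every $f\in H^1$ with $\|f\|_2^2=M$ and $\Ec(f)<\delta_0\|f'\|_2^2$ can be written as
$$f(x)=\frac{e^{i\gamma}}{\lambda^{1/2}}(Q+\eps)\Big(\frac{x-\xi}\lambda\Big),\qquad(\eps_1,yQ)=(\eps_1,y^2Q)=(\eps_2,Q)=0,$$
where $\eps=\eps_1+i\eps_2$, $\lambda\|f'\|_2\approx1$ and $\|\eps\|_{H^1}^2\lesssim\lambda^2\Ec(f)$. The decomposition with small $\eps$ is unique, with $\gamma$ taken modulo $2\pi$. Along a solution the parameters are $C^1$ in time.
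\end{lemma}

\begin{proof}
This is standard, see \cite{We85,MeR}. The variational characterization of $Q$ and the implicit function theorem give the decomposition with $\eps$ small. The mass constraint gives $2(\eps_1,Q)=-\|\eps\|_2^2$ and
$$2\lambda^2\Ec(f)=(L_+\eps_1,\eps_1)+(L_-\eps_2,\eps_2)+O(\|\eps\|_{H^1}^3).$$
Finally, $L_+$ is coercive on $\{Q,yQ,y^2Q\}^\perp$ and $L_-$ is coercive on $Q^\perp$.
\end{proof}

Since $K\lesssim1+\|u_x\|_2$, the lemma applies to $u(t)$ whenever $\|u_x(t)\|_2$ is large, and then $K\lesssim1/\lambda$. A statement such as ``$\lambda(t)\le\lambda_0$'' includes the assumption that the decomposition is defined at time $t$. For $d>0$ we have
\begin{equation}\label{tails}
\begin{gathered}
\int_{|x-\xi|\ge d}\rho\lesssim\lambda^2K+e^{-2d/\lambda},\qquad\int_{|x-\xi|\ge d}|u_x|^2\lesssim K+\lambda^{-2}e^{-2d/\lambda},\\
\sup_{|x-\xi|\ge d}\rho\lesssim\lambda K+\lambda^{-1}e^{-2d/\lambda}.
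\end{gathered}
\end{equation}
In particular, all the mass concentrates at $\xi$ as $\lambda\to0$.

\begin{lemma}\label{flux}
There is $C=C(\mu,E)$ such that, for all $R\ge2$ and all times $t,t_0$,
\begin{equation}\label{cone}
\int_{|x|>R(1+|t-t_0|)}\rho(t)\le\int_{|x|>R/2}\rho(t_0)+\frac CR.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\int_{|x|\ge1}|j|\lesssim1$. By \eqref{banica} it suffices to bound $K\int_{|x|\ge1}\rho$, and we may assume that $\lambda$ is small. If $|\xi|\le\frac12$, then \eqref{tails} gives $\int_{|x|\ge1}\rho\lesssim\lambda$, while $K\lesssim1/\lambda$. If $|\xi|\ge\frac12$, then \eqref{tails} gives $\Theta\lesssim1$, so that $K\lesssim1$. This proves the claim.

Now let $\ell=R(1+|t-t_0|)$. Apply \eqref{mass} between $t_0$ and $t$, with a piecewise linear weight which is $0$ for $|x|\le\ell/2$ and $1$ for $|x|\ge\ell$.
\end{proof}

We will also use the following compactness fact. Let $u_n$ be solutions which are uniformly bounded in $H^1$ on a compact interval $J$, and suppose that the measures $|u_n(t_0)|^2dx$ are tight for some $t_0\in J$. Then a subsequence converges in $C(J,L^2)$ to an $H^1$ solution. This follows from Rellich's theorem, Gronwall's inequality for the $L^2$ norm of a difference of solutions, and Proposition \ref{lwp}.

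\section{Uniform estimates on a half-line}\label{s3}

\subsection{Estimates in $L^2$}
In this subsection $I=[0,T]$ with $T\le1$. No boundary condition is imposed at $x=0$.

\begin{lemma}\label{ext}
Let $w\in C(I,L^2(x>0))$ satisfy $\cS w\in L^1(I,L^2(x>0))$. There is $\tilde w\in C(I,L^2(\R))$, equal to $w$ for $x>1$, such that
$$\|\tilde w\|_{L^\infty L^2}+\|\tilde w\|_{L^4L^\infty}+\|\cS\tilde w\|_{L^1L^2}\lesssim\|w\|_{L^\infty L^2(x>0)}+\|\cS w\|_{L^1L^2(x>0)}.$$
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ for $x\le\frac14$ and to $1$ for $x\ge\frac12$. Then $f=\chi w$ solves $\cS f=\chi\cS w+G$, where $G=2\partial_x(\chi'w)-\chi''w$. Let $P_\pm$ be the projections on positive and negative frequencies, and set
\begin{equation}\label{inout}
\mathcal KF(t)=-i\int_0^te^{i(t-s)\partial_x^2}P_-F(s)\,ds+i\int_t^Te^{i(t-s)\partial_x^2}P_+F(s)\,ds.
\end{equation}
Duhamel's formula gives $f=w_1+w_2$, with
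$$w_1=e^{it\partial_x^2}P_-f(0)+e^{i(t-T)\partial_x^2}P_+f(T)+\mathcal K(\chi\cS w),\qquad w_2=\mathcal KG.$$
The function $w_1$ has the required bound in $L^\infty L^2$, and $\cS w_1=\chi\cS w$.

For $t\ge0$, the kernel of $e^{it\partial_x^2}P_-$ is $k(t,x)=\frac1{2\pi}\int_0^\infty e^{-ix\nu-it\nu^2}d\nu$, and the kernel of $e^{-it\partial_x^2}P_+$ is $\bar k(t,x)$. Rotating the contour to $e^{-i\pi/4}\R_+$ gives $|\partial_x^mk(t,x)|\le C_mx^{-1-m}$ for $x>0$. Since $G$ is supported in $[\frac14,\frac12]$, it follows that $\|w_2(t)\|_{H^1(x>3/4)}\lesssim\|w\|_{L^\infty L^2(x>0)}$. Moreover $\cS w_2=0$ for $x>\frac12$.

Take $\tilde w=w_1+\tilde\chi w_2$, where $\tilde\chi$ is smooth, equal to $0$ for $x\le\frac34$ and to $1$ for $x\ge1$. The bounds on $\tilde w$ in $L^\infty L^2$ and on $\cS\tilde w$ in $L^1L^2$ follow. The Strichartz estimate then gives the bound in $L^4L^\infty$.
\end{proof}

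\begin{proposition}\label{half}
There is an absolute constant $\eta_0>0$ with the following property. Let $U\in C(I,L^2(x>0))$ be a bounded solution of $\cS U+|U|^4U=0$ in $x>0$, with $\|U\|_{L^\infty L^2(x>0)}\le\eta\le\eta_0$. Then
\begin{equation}\label{str}
\int_0^T\|U(t)\|_{L^\infty(x>1)}^4\,dt\le C\eta^4,
\end{equation}
and for every $N\ge1$,
\begin{equation}\label{two}
\sup_{t\in I}\|U(t)\|_{L^2(x>3)}\le Ce^{-N}+C_N\big(\|U(0)\|_{L^2(x>2)}+\|U(T)\|_{L^2(x>2)}\big).
\end{equation}
Here $C$ is absolute and $C_N$ depends only on $N$.
\end{proposition}

\begin{proof}
\textbf{Step 1: proof of \eqref{str}.} Let $A_l=\int_0^T\|U\|^4_{L^\infty(x>2^{-l})}dt$ for $l\ge0$. Divide $I$ into at most $4^{l+2}+A_{l+1}$ intervals $J$ such that $|J|\le4^{-l-1}$ and $\int_J\|U\|^4_{L^\infty(x>2^{-l-1})}dt\le1$. On each of them, $\|\cS U\|_{L^1L^2(x>2^{-l-1})}\le\eta$. We apply Lemma \ref{ext} on the half-line $x>2^{-l-1}$, after rescaling by $2^{-l-1}$; all the norms in that lemma are invariant under the $L^2$ scaling. This gives $\int_J\|U\|^4_{L^\infty(x>2^{-l})}dt\le C\eta^4$. Hence
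$$A_l\le C\eta^4(4^{l+2}+A_{l+1}).$$
The sequence $A_l$ is bounded because $U$ is. If $C\eta_0^4\le\frac18$, iteration gives \eqref{str}.

\textbf{Step 2: a weighted estimate.} This step follows \cite{KPV}. Let $0\le\theta\le1$ be smooth, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. For $B\ge1$ let $a(x)=\sqrt N\theta(x/B)$ and $\phi(x)=\int_3^xa^2$. The weight $e^\phi$ is bounded. We claim that, if $B=B(N)$ is large, then for all $w\in C(I,L^2(\R))$ with $\cS w\in L^1L^2$,
\begin{equation}\label{kpv}
\|e^\phi w\|_{L^\infty L^2}\le C\big(\|e^\phi w(0)\|_2+\|e^\phi w(T)\|_2+\|e^\phi\cS w\|_{L^1L^2}\big),
\end{equation}
with $C$ absolute. After mollifying in $x$, we may assume that $w$ is smooth in $x$. With $f=e^\phi w$ and $F=e^\phi\cS w$,
$$f_t=if_{xx}+2aD(af)+ia^4f-iF.$$
Let $\sigma=1/(32N)$. Choose Lipschitz functions $m_\pm\ge0$ with $m_++m_-=1$ and $m_\pm(\nu)=0$ for $\pm\nu\le-\sigma$. Then $\pm\nu m_\pm(\nu)\ge-\sigma$.

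For a Lipschitz symbol $m$, Young's inequality on the Fourier side gives
$$\|[m(D),g]\|_{L^2\to L^2}\lesssim\|m'\|_\infty\|\widehat{g'}\|_{1}.$$
Thus $[m_\pm(D),a^4]$ and $[m_\pm(D),a]D=[m_\pm(D)D,a]-m_\pm(D)[D,a]$ have norm at most $C_N/B$. Therefore
$$\pm\frac d{dt}(m_\pm(D)f,f)\ge-\Big(4N\sigma+\frac{C_N}B\Big)\|f\|_2^2-2\|F\|_2\|f\|_2\ge-\frac14\|f\|_2^2-2\|F\|_2\|f\|_2.$$
Integrate over $[t,T]$ for the sign $+$ and over $[0,t]$ for the sign $-$, and add. This gives \eqref{kpv}.

\textbf{Step 3: proof of \eqref{two}.} By \eqref{str} and Lemma \ref{ext} on the half-line $x>1$, there is $\tilde U$, equal to $U$ for $x>2$, with $\|\tilde U\|_{L^\infty L^2}+\|\cS\tilde U\|_{L^1L^2}\lesssim\eta$. We have $e^\phi\le e^{-N}$ for $x\le2$, and $e^\phi\ge1$ for $x\ge3$. By \eqref{str},
$$\|e^\phi\cS\tilde U\|_{L^1L^2}\lesssim e^{-N}+\eta^4\|e^\phi\tilde U\|_{L^\infty L^2}.$$
Apply \eqref{kpv} to $\tilde U$ and absorb the last term.
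\end{proof}

We pass to unbounded time intervals by the pseudo-conformal transformation, which is still available in $x>0$. For $A\ge1$ and $t\ge0$, write
\begin{equation}\label{pc}
u(t_0+t,x)=(A+t)^{-1/2}e^{\frac{ix^2}{4(A+t)}}\,U\Big(\frac1A-\frac1{A+t},\frac x{A+t}\Big).
\end{equation}
Then $U$ solves the equation without potential on the positive half-line, on a subinterval of $[0,1)$. The region $x>R(A+t)$ becomes the half-line $(R,\infty)$, and the $L^\infty L^2$ and $L^4L^\infty$ norms are preserved.

\subsection{The exterior kinetic energy}

\begin{proposition}\label{H1}
There is an absolute constant $\eta_1>0$ with the following property. Let $u$ be a threshold solution which is defined and unbounded in $H^1$ on $[0,\infty)$. Let $R\ge2$, $A\ge1$ and $t_0\ge0$, and assume that
$$\eta:=\sup_{t\ge0}\|u(t)\|_{L^2(|x|>(R-1)(A+|t-t_0|))}\le\eta_1.$$
Then
$$\sup_{t\ge0}\|u_x(t)\|_{L^2(|x|>2R(A+|t-t_0|))}\le C\|u_x(0)\|_{L^2(|x|>RA)}+C_R\eta.$$
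\end{proposition}

\begin{proof}
It suffices to consider $x>0$. Let $r(t)=R(A+|t-t_0|)$. By \eqref{pc} and \eqref{str}, used on both sides of $t_0$,
\begin{equation}\label{str2}
\int_0^\infty\|u(t)\|^4_{L^\infty(x>r(t))}\,dt\lesssim\eta^4.
\end{equation}
Fix $T>t_0$ and $d\in(0,1)$, and let $w=\nabla_du:=(u(\cdot+d)-u)/d$. For $x>r(t)$ we have $|\cS w|\lesssim\|u\|^4_{L^\infty(x>r(t))}|w|$. For $l\ge0$, set
$$\theta_l=1+2^{-l},\qquad\theta_l'=\tfrac12(\theta_l+\theta_{l+1}),\qquad X_l=\sup_{0\le t\le T}\|w(t)\|_{L^2(x>\theta_lr(t))}.$$
Let $\chi$ be a cutoff in the variable $x/r(t)$, equal to $0$ below $\theta_{l+1}$ and to $1$ above $\theta_l'$, with $m$-th derivative $O(2^{ml})$. Then $f=\chi w$ solves
$$\cS f=\chi\cS w+G,\qquad G=i\chi_tw+2\partial_x(\chi_xw)-\chi_{xx}w.$$

Take a smooth partition $1=p_-+p_0+p_+$, with $p_\pm$ supported in $\pm\nu\ge R$ and $p_0$ supported in $|\nu|\le2R$. Since $f=\nabla_d(\chi u)-(\nabla_d\chi)u(\cdot+d)$, we have $\|p_0(D)f\|_2\le C_R2^l\eta$. As in \eqref{inout}, we express $p_-(D)f$ by Duhamel's formula from time $0$, and $p_+(D)f$ by Duhamel's formula from time $T$. By \eqref{str2}, the term $\chi\cS w$ contributes at most $C\eta^4X_{l+1}$.

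The contribution of $G$ involves the kernels $k=\int p_\pm(\nu)e^{i\Phi}d\nu$, where $\Phi=(x-y)\nu-(t-s)\nu^2$, in the range
$$\pm(s-t)\ge0,\qquad x>\theta_lr(t),\qquad y\le\theta_l'r(s).$$
Let $Z=x-y+2R|t-s|$. Since $r(s)\le r(t)+R|t-s|$ and $\theta_l'\le\frac74$,
$$Z\ge x-\theta_lr(t)+2^{-l-2}r(t)+\tfrac14R|t-s|\ge x-\theta_lr(t)+2^{-l-2}r(s).$$
On the support of $p_\pm$ we have $\partial_\nu\Phi=Z+2|t-s|(|\nu|-R)\ge\max(Z,\frac14|t-s||\nu|)$. Each integration by parts in $\nu$ therefore gains a factor $(|\nu|Z)^{-1}$, and $|\partial_y^mk|\le C_RZ^{-4}$ for $m\le2$.

In $\int kG\,dy$, we move $\partial_y$ and $\nabla_d$ from $u$ to the other factors. This gives
$$\Big|\int kG\,dy\Big|\le\eta\,\|i\chi_tk-2\chi_yk_y-\chi_{yy}k\|_{H^1_y}\le C_R2^{7l}\eta\,\frac{r(s)^{1/2}}{(x-\theta_lr(t)+r(s))^4}.$$
The norm of the right side in $L^2(x>\theta_lr(t))$ is at most $C_R2^{7l}\eta\,r(s)^{-3}$, which is integrable in $s$ uniformly in $A$ and $t_0$. We conclude that
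$$X_l\le\|w(0)\|_{L^2(x>RA)}+\|w(T)\|_{L^2(x>r(T))}+C_R2^{7l}\eta+C\eta^4X_{l+1}.$$
The sequence $X_l$ is bounded by $2\eta/d$. If $C\eta_1^4\le2^{-8}$, iteration gives
$$X_0\le2\|u_x(0)\|_{L^2(x>RA)}+\frac4d\|u(T)\|_{L^2(x>r(T))}+C_R\eta.$$
Let $T\to\infty$ along a sequence on which $\lambda(T)\to0$. If $\eta_1^2<M/2$, the hypothesis forces $|\xi(T)|\le(R-1)(A+T-t_0)+1$. So the middle term tends to $0$ by \eqref{tails}. Finally let $d\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{s4}

\begin{proposition}\label{noreturn}
Let $u$ be a threshold solution, and let $a_n\le c_n\le b_n$ be times in its interval of existence. Suppose that $\lambda(a_n)\to0$, and that $\xi(a_n)$ and $c_n-a_n$ are bounded. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $\int_{x>V(1+b_n-a_n)}\rho(b_n)\to0$ for some $V>0$;
\item[(b)] $\lambda(b_n)\to0$.
\end{enumerate}
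Then $\|u_x(c_n)\|_2\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{cone}, for every large $R$ and all large $n$,
\begin{equation}\label{small}
\int_{|x|>R(1+t-a_n)}\rho(t)\le\min(\eta_0^2,M/2),\qquad t\in[a_n,b_n].
\end{equation}
In case (b) this gives $|\xi(b_n)|\le R(1+b_n-a_n)+1$, so that (a) holds with $V=R+2$. We may thus assume (a), and take $R\ge V$ in \eqref{small}.

Apply \eqref{pc} with $t_0=a_n$ and $A=1$, and then \eqref{two} on the half-line $(R,\infty)$. The two endpoint norms tend to $0$. Letting $n\to\infty$ and then $N\to\infty$, we obtain
\begin{equation}\label{vanish}
\sup_{a_n\le t\le b_n}\int_{x>(R+3)(1+t-a_n)}\rho(t)\longrightarrow0.
\end{equation}

Suppose that $\|u_x(c_n)\|_2$ is bounded along a subsequence. By Proposition \ref{lwp}, the solutions $u(c_n+\cdot)$ are then uniformly bounded in $H^1$ on some interval $[-\tau,0]$. In particular $a_n<c_n-\tau$ for large $n$. The measures $\rho(c_n)dx$ are tight by \eqref{cone}. Hence a subsequence converges in $C([-\tau,0],L^2)$ to an $H^1$ solution of mass $M$. By \eqref{vanish}, this solution vanishes on $[-\tau,0]\times(R',\infty)$ for some $R'$. By Lemma \ref{uc} it is zero, which is a contradiction.
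\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Reverse time, so that the interval of existence is $(0,T^*)$. Let $a_n\to0^+$. Then $\lambda(a_n)\to0$, and $\xi(a_n)$ is bounded by \eqref{cone}.

If $T^*<\infty$, we take $c_n=T^*/2$ and $b_n\to T^*$. This contradicts case (b) of Proposition \ref{noreturn}, so $T^*=\infty$. If $\int_{x>Vb_n}\rho(b_n)\to0$ for some $b_n\to\infty$, we take $c_n=1$ and contradict case (a). Together with the reflection in $x$, this proves \eqref{rad}.

In particular, for large $t$ each of the sets $\{x>t\}$ and $\{x<-t\}$ carries a fixed amount of mass. By \eqref{tails}, $\|u_x(t)\|_2$ is bounded as $t\to\infty$.
\end{proof}

\section{Dynamics of the modulation parameters}\label{s5}

Throughout this section we assume that
\begin{equation}\label{hyp}
\mu>0,\quad\text{and either } E\le0 \text{ or } u \text{ is radial.}
\end{equation}
We work at times where $\lambda$ is small, use the rescaled time $ds=\lambda^{-2}dt$, and set
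$$z=\frac\xi\lambda,\qquad\alpha=\frac{4\mu}{\|yQ\|_2^2},\qquad h=\sqrt{\alpha\lambda}\,Q(z),\qquad b=\frac{4(\eps_2,\Lambda Q)}{\|yQ\|_2^2}.$$

\subsection{Modulation equations}

\begin{lemma}\label{ode}
For small $\lambda$, with constants depending only on $\mu$ and $E$, we have
\begin{gather}
K+|E|\lesssim\Theta,\qquad\lambda\Theta=Q(z)^2\big(1+O(\sqrt\lambda)\big),\label{theta}\\
\|\eps\|_{H^1}+|b|+\Big|\frac{\lambda_s}\lambda\Big|+\Big|\frac{\xi_s}\lambda\Big|\lesssim h,\label{size}\\
z_s=bz+O(h),\qquad b_s=-h^2\big(|z|+O(1+\sqrt\lambda|z|)\big).\label{zb}
\end{gather}
\end{lemma}

\begin{proof}
If $E\le0$, then $0\le K\le\frac\mu2\Theta$. If $u$ is radial, then $z=0$ and $\Theta\approx1/\lambda$. In both cases $K+|E|\lesssim\Theta$, so that $\|\eps\|_{H^1}\lesssim\lambda\sqrt\Theta$. Hence
$$\sqrt{\lambda\Theta}=|Q(z)+\eps(-z)|=Q(z)+O\big(\sqrt\lambda\,\sqrt{\lambda\Theta}\big).$$
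This proves \eqref{theta} and $\|\eps\|_{H^1}+|b|\lesssim h$.

Let $p=\lambda_s/\lambda$, $q=\xi_s/\lambda$ and $r=\gamma_s-1$. The function $w=Q+\eps$ solves
$$iw_s+w_{yy}-w+|w|^4w+\lambda\mu\delta_{-z}w=ip\Lambda w+iqw_y+rw.$$
The imaginary and real parts of this equation are
\begin{align*}
\partial_s\eps_1-L_-\eps_2+\lambda\mu\delta_{-z}\eps_2&=p\Lambda Q+qQ'+\mathcal R_1,\\
-\partial_s\eps_2-L_+\eps_1+\lambda\mu\delta_{-z}(Q+\eps_1)&=rQ+\mathcal R_2.
\end{align*}
When paired with a fixed Schwartz function, $\mathcal R_1$ and $\mathcal R_2$ are $O(h^2+h(|p|+|q|+|r|))$.

Pair the first equation with $y^2Q$ and $yQ$, and the second with $Q$. By the orthogonality conditions and \eqref{alg}, we get $|p|+|q|+|r|\lesssim h$ and
$$|p+b|\lesssim h^2+\lambda(1+z^2)Q(z)h\lesssim\frac h{1+|z|}.$$
This gives \eqref{size}. Since $z_s=q-pz$, it also gives the first part of \eqref{zb}.

Now pair the second equation with $\Lambda Q$. We have $(Q,\Lambda Q)=0$ and $(L_+\eps_1,\Lambda Q)=-2(\eps_1,Q)=\|\eps\|_2^2$. Therefore
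$$b_s=\alpha\lambda\big(Q(z)+\eps_1(-z)\big)\Lambda Q(z)+O(h^2).$$
It remains to use $|\eps_1(-z)|\lesssim\sqrt\lambda\,Q(z)$ and $\Lambda Q(z)=(-|z|+O(1))Q(z)$.
\end{proof}

\subsection{The blow-up law at zero energy}

\begin{lemma}\label{far}
There are $Z_0\geq5$, $\lambda_1>0$ and $C$, depending only on $\mu$, with the following property. Let $E=0$, and let $J$ be a time interval on which $\lambda\le\lambda_1$ and $z\ge Z_0$. Put $\kappa=b/h$.
\begin{enumerate}
\item[(i)] The oscillation of $\log\xi$ on $J$ is at most $C/\inf_Jz$.
\item[(ii)] If $\kappa(t_1)>\frac12$ for some $t_1\in J$, then at all earlier times of $J$ we have $\kappa>\frac12$ and
\begin{equation}\label{law}
z_t\approx\xi^{-3/2}z^{5/2}e^{-z}.
\end{equation}
\item[(iii)] If $z\to\infty$ as $t\to\sup J$, then $\kappa>\frac12$ on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{ode}, $|\kappa|\lesssim1$ and $h_s/h=\frac{\lambda_s}{2\lambda}-\tanh(2z)z_s=-bz+O(h)$. In the time variable $d\sigma=zh\,ds$ we obtain
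$$\kappa_\sigma=\kappa^2-1+O(z^{-1}+\sqrt\lambda),\qquad z_\sigma=\kappa+O(z^{-1}),\qquad(\log\xi)_\sigma=O(z^{-2}).$$
Choose $Z_0$ and $\lambda_1$ so that the first two error terms are at most $\frac14$. Then $\kappa_\sigma\le-\frac12$ whenever $|\kappa|\le\frac12$. So $J$ consists of three consecutive intervals, some of which may be empty. On the first, $\kappa>\frac12$ and $z_\sigma\ge\frac14$. On the second, $|\kappa|\le\frac12$, and its length in $\sigma$ is at most $2$. On the third, $\kappa<-\frac12$ and $z_\sigma\le-\frac14$.

It follows that $\int_Jz^{-2}d\sigma\lesssim1/\inf_Jz$, which gives (i). On the first interval $z_\sigma\approx1$, so $z_t\approx zh/\lambda^2$. Since $\lambda=\xi/z$, this is \eqref{law}, and (ii) follows. Finally, $z$ is bounded above from any time at which $\kappa\le\frac12$ onwards, which gives (iii).
\end{proof}

\subsection{The monotonicity formula}

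\begin{proposition}\label{mono}
Assume \eqref{hyp}, and let $u$ be defined and unbounded in $H^1$ on $[0,\infty)$. There are $\lambda_0>0$ and a $C^1$ function $\cW$ on $\{t\ge0:\lambda(t)<\lambda_0\}$ such that
$$\cW'\ge\frac\mu2\Theta,\qquad|\cW|\lesssim1,\qquad\text{and}\qquad|\cW|\lesssim\min\big(|\xi|+\lambda,\sqrt\lambda\big)\ \text{ whenever }\Theta\le1.$$
The constants may depend on $u$.
\end{proposition}

\begin{proof}
Fix a large $R$. If $|\xi(t_0)|\le1$ and $\lambda(t_0)$ is small, then by \eqref{cone} Proposition \ref{H1} applies with $A=1$. Hence
\begin{equation}\label{extb}
\|u_x(t_0)\|_{L^2(|x|>2R)}\lesssim1\qquad\text{at all such times }t_0.
\end{equation}
Let $a_0\in C_c^\infty(\R)$ satisfy $a_0(x)=x$ for $|x|\le1$. Set
$$\ell=(4R^2+16\xi^2)^{1/2},\qquad a(t,x)=\ell\,a_0(x/\ell),\qquad\cW=\int aj-c_0b,$$
where $c_0>0$ is chosen below.

For $|x|\ge\ell$ we have $|x-\xi|\ge|\xi|+1$. By \eqref{tails} and \eqref{theta},
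$$\int_{|x|>\ell}\rho\lesssim\lambda^2\Theta,\qquad\int_{|x|>\ell}|u_x|^2\lesssim\Theta.$$
Recall that $\Theta\lesssim1/\lambda$. It follows that $\int_{|x|>\ell}|u|^6\lesssim\lambda^2\Theta$ and $\int_{|x|>\ell}|j|\lesssim\lambda\Theta$. The function $\partial_ta$ is supported in $|x|\ge\ell$, and $|\partial_ta|\lesssim|\xi_t|\lesssim h/\lambda\lesssim\lambda^{-1/2}$. So \eqref{virial} gives
$$\frac d{dt}\int aj=8E+2\mu\Theta+O\Big(\int_{|x|>\ell}|u_x|^2+\sqrt\lambda\,\Theta\Big).$$
The right side is always at least $-C_2\Theta$. Given $Z$, it is at least $\mu\Theta$ when $|z|\le Z$ and $\lambda$ is small in terms of $Z$. Indeed, in that case $\Theta\gtrsim Q(Z)^2/\lambda$ and \eqref{extb} holds.

On the other hand, \eqref{zb} and \eqref{theta} give $-b_t\ge(\frac\alpha2|z|-C_1)\Theta$. We take $c_0=\mu/(2C_1)$, then $Z$ with $c_0(\frac\alpha2Z-C_1)\ge C_2+\frac\mu2$, and finally $\lambda_0$ small. Then $\cW'\ge\frac\mu2\Theta$ both for $|z|\le Z$ and for $|z|\ge Z$.

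We have $\|au\|_2\lesssim|\xi|+\lambda+\ell\|\eps\|_2$. Hence, by \eqref{banica},
$$|\cW|\lesssim(|\xi|+\lambda)\sqrt\Theta+\lambda\Theta+|\xi|\lambda\Theta.$$
By \eqref{theta}, the three terms are comparable to $\sqrt\lambda(1+|z|)Q(z)$, $Q(z)^2$ and $\lambda|z|Q(z)^2$. Both bounds on $\cW$ follow.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{s6}

\subsection{Proof of Theorem \ref{thm:C}}
In view of Theorem \ref{thm:A}, it suffices to show that a solution which is defined on $[0,\infty)$ is bounded there. Suppose that $\lambda(a_n)\to0$ for some $a_n\to\infty$.

At times where $\lambda$ is small, we have $\Theta\gtrsim1$ and $|\xi|\le1$. This is clear if $u$ is radial. If $E<0$, then $\Theta\ge2|E|/\mu$ because $K\ge0$, and \eqref{theta} gives $|\xi|\lesssim\lambda|\log\lambda|$.

Fix $L>0$. Let $b_n\ge a_n+L$ be a later term of the sequence $(a_n)$, and let $c_n$ minimize $\|u_x\|_2$ on $[a_n,a_n+L]$. By Proposition \ref{noreturn}, $\lambda\to0$ uniformly on $[a_n,a_n+L]$. By Proposition \ref{mono}, for large $n$,
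$$L\lesssim\int_{a_n}^{a_n+L}\Theta\,dt\lesssim1,$$
with constants independent of $L$. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:B}(ii) for $E\le0$}
Here $\lambda(t)\to0$ as $t\to\infty$. Suppose first that $\mu\le0$. Then $K=0$ and $\mu\Theta=0$, and $\eps=0$ by Lemma \ref{mod}. Since $Q>0$, we get $\mu=0$, so $u$ is a standing wave. This is absurd, and therefore $\mu>0$.

\textbf{Step 1: the energy vanishes.} Proposition \ref{mono} gives $\int^\infty\Theta\,dt<\infty$. Since $\frac\mu2\Theta\ge-E$, we get $E=0$. Choose $t_n\to\infty$ with $\Theta(t_n)\le1$. Then $\cW(t_n)\to0$, and $|z(t_n)|\to\infty$ by \eqref{theta}. Consequently
\begin{equation}\label{future}
\int_{t_n}^\infty\Theta\,dt\lesssim|\cW(t_n)|\lesssim|\xi(t_n)|.
\end{equation}

\textbf{Step 2: $|z|>Z_0$ on $[t_n,\infty)$ for large $n$.} Otherwise, let $t'>t_n$ be the first time at which $|z|=Z_0$. By Lemma \ref{far}(i), applied after a reflection if $z<0$, we have $|\xi(t_n)|\approx|\xi(t')|=Z_0\lambda(t')$.

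By Lemma \ref{ode}, $|z_s|+|\lambda_s/\lambda|\lesssim\sqrt\lambda$. Hence $|z|\le Z_0+1$ and $\lambda\approx\lambda(t')$ on an interval which starts at $t'$ and has length $c\lambda(t')^{-1/2}$ in the variable $s$. On this interval $\Theta\,dt\approx\lambda(t')\,ds$. So \eqref{future} gives $\sqrt{\lambda(t')}\lesssim\lambda(t')$, which is false for large $n$.

\textbf{Step 3: asymptotics.} After a reflection, we may assume that $z>Z_0$ for large $t$. By Lemma \ref{far}(i), $\xi\approx1$, so $z=\xi/\lambda\to\infty$. By parts (iii) and (ii), $z$ is increasing and \eqref{law} holds. Part (i) on $[t,\infty)$ now shows that $\xi=x_0+O(1/z)$ for some $x_0>0$. By \eqref{law}, $\frac d{dt}(z^{-5/2}e^z)\approx1$. Therefore
$$z=\log t+\frac52\log\log t+O(1),\qquad\frac1\lambda=\frac z{x_0}+O(1),\qquad\sqrt K\approx\frac h\lambda\approx\frac1{t\log^2t}.$$
Together with $\|\eps\|_{H^1}\lesssim h$, this proves \eqref{rate} and \eqref{profile}.

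The solution is global in the past. Indeed, otherwise it would be bounded as $t\to+\infty$ by Theorem \ref{thm:A} and time reversal. Finally, we integrate \eqref{banica} over $[t,\infty)$ and let $N\to\infty$ to get
\begin{equation}\label{var}
\|xu(t)\|_2\le\sqrt M|x_0|+\int_t^\infty\sqrt{8K}\,dt'<\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}(ii): exclusion of $E>0$}
Suppose that $\mu\in\R$, that $E>0$, that $u$ is defined on $[0,\infty)$, and that $\lambda(t)\to0$. Let $v=\sqrt{8E/M}$.

\textbf{Step 1: the bubble escapes with speed $v$.} By \eqref{cone} there is $R$ such that $|\xi(t)|\le(R-2)(1+t)$ for large $t$. Hence, for $t_0=0$, the quantity $\eta$ of Proposition \ref{H1} tends to $0$ as $A\to\infty$. Taking $A=T$ and $\ell=4RT$, we obtain
\begin{equation}\label{out}
\sup_{0\le t\le T}\|u(t)\|_{H^1(|x|>\ell)}\to0\qquad\text{as }T\to\infty.
\end{equation}
Let $\phi\in C_c^\infty(\R)$ be equal to $x^2$ on $[-1,1]$, and set $V_T(t)=\ell^2\int\phi(x/\ell)\rho$. Then $V_T(0)=o(T^2)$, $V_T'(0)=o(T)$ and $V_T(T)=M\xi(T)^2+o(T^2)$. By \eqref{virial} and \eqref{out},
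$$V_T''=16K-4\mu\Theta+o(1)=8E+8K+o(1)$$
uniformly on $[0,T]$. Thus
$$M\xi(T)^2=8\int_0^T(T-t)(E+K(t))\,dt+o(T^2).$$
Since $K\ge0$, we get $|\xi(t)|\gtrsim t$. By \eqref{tails}, $\Theta\lesssim\lambda K+o(1)$, and hence $\Theta\to0$ and $K\to E$. The last identity now shows that, after a reflection, $\xi(t)/t\to v$.

Let $P=\int j$. We use \eqref{mass} with the weight $\ell a_0(x/\ell)$, where $a_0$ is as in Proposition \ref{mono}. By \eqref{out}, $\int_0^TP\,dt=MvT+o(T)$. So the bounded function
$$\cE(t):=\Ec(e^{-ivx/2}u(t))=K-\frac v4P+\frac{v^2}8M\ge0$$
satisfies
\begin{equation}\label{avg}
\frac1T\int_0^T\cE\,dt\to0.
\end{equation}

\textbf{Step 2: decay of the mass behind the bubble.} Let $T$ be large, $t\in[T,2T]$ and $B=T^{1/3}$. Let $0\le\zeta\le1$ be an even cutoff at scale $B$, equal to $1$ on $[-B,B]$ and supported in $[-2B,2B]$. Put $a(x)=\int_0^x\zeta^2$.

The function $X\mapsto\int a(x-X)\rho$ is strictly decreasing on $[\xi-B/4,\xi+B/4]$, and changes sign there. Let $X(t)$ be its zero. From now on $a$ and $\zeta$ are evaluated at $x-X(t)$. By \eqref{mass}, $X'=\int\zeta^2j\big/\int\zeta^2\rho$. Set
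$$\mathcal M=\int\big(a+a(+\infty)\big)j,\qquad w=\zeta e^{-iX'x/2}u,\qquad\mathcal D=\int(1-\zeta^2)\rho=M-\|w\|_2^2.$$
By \eqref{banica}, $|\mathcal M|\lesssim B$. The weight in $\mathcal M$ vanishes near the origin, so \eqref{virial} gives
\begin{align*}
\mathcal M'&=4\int\zeta^2\Big(\big|\partial_x(e^{-iX'x/2}u)\big|^2-\frac13|u|^6\Big)+O(B^{-2})\\
&=8\Ec(w)-\frac43\int\zeta^2(1-\zeta^4)|u|^6+O(B^{-2}).
\end{align*}
By \eqref{tails}, the last integral is $o(1)\mathcal D$. By \eqref{GN}, $2\Ec(w)\ge\|w_x\|_2^2\,\mathcal D/M$. Also $\|w_x\|_2\to\infty$, because $\|w\|_\infty\to\infty$. Hence $\mathcal M'\ge\mathcal D-CB^{-2}$, and $\int_T^{2T}\mathcal D\,dt\lesssim T^{1/3}$.

Let $m(t)=\int\psi(x/t)^2\rho$, where $0\le\psi\le1$ is smooth, equal to $1$ on $(-\infty,v/2]$ and to $0$ on $[3v/4,\infty)$. Then $m\le\mathcal D$. By \eqref{mass} and \eqref{banica}, $|m'|\lesssim\sqrt m/t$. Thus $\sqrt m$ has Lipschitz constant $O(1/T)$ on $[T,2T]$, and $T\sup_{[T,2T]}m^{3/2}\lesssim\int_T^{2T}m\lesssim T^{1/3}$. Summing over dyadic intervals, we obtain
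\begin{equation}\label{mdecay}
m(t)\lesssim t^{-4/9},\qquad\int_t^\infty m^2\,dt'\lesssim t^{-1/9}.
\end{equation}

\textbf{Step 3: exponential decay of $\cE$.} Let $\chi\in C_c^\infty([0,v/2))$ satisfy $\chi(0)=1$, and set
$$Y(t)=E+\frac{v^2}8M-\frac v4\Big(P-2\mu\Im\int_0^\infty\chi(x/t)\,u(t,x)\,\bar u(t,-x)\,dx\Big).$$
Let $n_0=\|u\|_{L^2(x<vt/2)}\le\sqrt m$ and $n_1=\|u\|_{H^1(x<vt/2)}\lesssim1$. By \eqref{dunkl} and the Gagliardo--Nirenberg inequalities on a half-line,
\begin{equation}\label{Y}
|Y-\cE|\lesssim n_0n_1,\qquad|Y'|\lesssim\frac{n_0n_1}t+m^2n_1^2.
\end{equation}
By \eqref{mdecay}, $Y-\cE\to0$ and $\int_t^\infty|Y'|\lesssim t^{-1/9}$. The limit of $Y$ is $0$ by \eqref{avg}. Hence $|Y(t)|\lesssim t^{-1/9}$.

We now apply Lemma \ref{mod} to $e^{-ivx/2}u$. Its scale is comparable to $\lambda$, and its center is $\xi+o(1)$. Let $\omega(t)=e^{-ct/\lambda(t)}$ with $c>0$ small. The analogue of \eqref{tails} gives
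$$n_0n_1\lesssim\lambda\cE+\omega,\qquad n_1^2\lesssim\cE+\omega.$$
Since $\lambda\to0$, it follows from \eqref{Y} that, for large $t$,
$$\cE\le2|Y|+C\omega,\qquad|Y'|\le\Big(\frac1{20t}+Cm^2\Big)|Y|+C\omega.$$
By Gronwall's inequality on $[t,T]$,
$$|Y(t)|\lesssim(T/t)^{1/20}|Y(T)|+\int_t^T(t'/t)^{1/20}\omega(t')\,dt'.$$
The first term tends to $0$ as $T\to\infty$. With $\bar\lambda(t)=\sup_{t'\ge t}\lambda(t')$, we obtain $\cE(t)\lesssim e^{-ct/\bar\lambda(t)}$. Therefore
\begin{equation}\label{expo}
\int_t^\infty\sqrt{\cE}\,dt'\lesssim\bar\lambda(t)e^{-ct/2}.
\end{equation}

\textbf{Step 4: conclusion.} For $T>t$, let $\phi_T(x)=\min(|x-\xi(T)+vT|,1)$ and $g(t')=\int\phi_T(x-vt')\rho(t')$. By \eqref{mass}, and by \eqref{banica} applied to $e^{-ivx/2}u$,
$$|g'|=\Big|\int\phi_T'(x-vt')(j-v\rho)\Big|\le\sqrt{8M\cE}.$$
We have $g(T)\to0$ as $T\to\infty$. On the other hand $\rho(t)\lesssim1/\lambda(t)$ pointwise, so $g(t)\gtrsim\lambda(t)$ uniformly in $T$. By \eqref{expo}, $\lambda(t)\lesssim\bar\lambda(t)e^{-ct/2}$ for all large $t$. Taking the supremum over later times gives $\bar\lambda(t)\lesssim\bar\lambda(t)e^{-ct/2}$, which is absurd. This completes the proof of (ii).

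\subsection{Proof of Theorem \ref{thm:B}(i)}
We use the compactness method, as in \cite{RS,MaR}. By reflection we may assume that $x_0>0$. Let $\lambda_n\to0$ and $\beta_n=\sqrt{\alpha\lambda_n}\,Q(x_0/\lambda_n)$. Let $u_n$ be the threshold solution with
$$u_n(0,x)=\lambda_n^{-1/2}Q(y)e^{-i\beta_ny^2/4},\qquad y=\frac{x-x_0}{\lambda_n}.$$
Its energy is
$$E(u_n)=\frac{\beta_n^2}{8\lambda_n^2}\|yQ\|_2^2-\frac\mu{2\lambda_n}Q(x_0/\lambda_n)^2=0.$$
At $t=0$, the parameters of Lemma \ref{mod} are $\xi=x_0$, $\lambda=\lambda_n(1+O(\beta_n))$ and $\gamma=O(\beta_n)$. Moreover $\eps_2=-\frac14\beta_ny^2Q-\gamma Q+O(\beta_n^2)$ in $L^2$. Hence $b=\beta_n+O(\beta_n^2)$ and $z=x_0/\lambda_n+o(1)$, so that $\kappa(0)\to1$.

Fix $Z_1\ge Z_0$ with $2x_0/Z_1<\lambda_1$ and $C/Z_1<\log2$, where $Z_0$, $\lambda_1$ and $C$ are the constants of Lemma \ref{far}. For large $n$, let $(-T_n,0]$ be the largest interval on which $u_n$ exists, $\lambda<\lambda_1$ and $z>Z_1$. By Lemma \ref{far}, on this interval
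$$|\log(\xi/x_0)|\le C/z<\log2,\qquad z_t\approx z^{5/2}e^{-z},$$
uniformly in $n$. Hence $T_n<\infty$, and $x_0/(2z(0))\le\lambda\le2x_0/Z_1$ on the interval. It follows that $u_n$ extends to $-T_n$, that $z(-T_n)=Z_1$, and that $T_n\to\infty$.

Replace $u_n$ by $u_n(\cdot-T_n)$. On $[0,T_n]$ we then have, uniformly in $n$,
$$z\approx\log(2+t),\qquad\|u_n(t)\|_{H^1}\lesssim\log(2+t),\qquad\int\min(|x-x_0|,1)\,|u_n(t)|^2\lesssim\frac1{\log(2+t)}.$$
Also $\sqrt K\approx h/\lambda\approx z_t/z^2$, so that $\int_0^{T_n}\sqrt K\,dt\lesssim1$. By \eqref{banica}, $\|xu_n(0)\|_2\lesssim1$.

A subsequence of $u_n$ therefore converges in $L^2$, locally uniformly on $[0,\infty)$, to a threshold solution $u$. The last displayed bound passes to the limit, so $|u(t)|^2\rightharpoonup M\delta_{x_0}$ as $t\to\infty$. In particular $\|u_x(t)\|_2\to\infty$. Part (ii) gives all the stated properties, with this same point $x_0$.

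\subsection{Proof of Theorem \ref{thm:B}(iii)}
Suppose that $\|u_x(t)\|_2\to\infty$ at both ends. By Theorem \ref{thm:A}, both ends are infinite. By (ii) we have $E=0$. By \eqref{var} and its time reversal, $V(t)=\|xu(t)\|_2^2$ is bounded on $\R$. Removing the cutoff in \eqref{mass} and \eqref{virial} gives $V''=8K\ge0$, and $K>0$ for large $t$. A bounded convex function on $\R$ is constant, so this is a contradiction.\qed

\appendix
\section{Unique continuation from a half-line}\label{app}

The following fact is classical, see \cite{SS}. We include a proof at the $H^1$ level, using the Carleman weight of \cite{EKPV}.

\begin{lemma}\label{uc}
Let $u$ be an $H^1$ solution of \eqref{nls} on a compact interval $J$ of positive length. If $u=0$ on $J\times(R,\infty)$ for some $R>0$, then $u=0$.
\end{lemma}

\begin{proof}
Let $J'$ be a compact interval in the interior of $J$. Let $\psi\le1$ be smooth on $J$, equal to $1$ on $J'$ and to $-R$ near the endpoints of $J$. Put $X=x+\psi(t)$ and $\varphi=NX^2$. Then $e^\varphi\cS e^{-\varphi}=S+A$, where $S=i\partial_t+\partial_x^2+\varphi_x^2$ is symmetric and $A=-2\varphi_x\partial_x-\varphi_{xx}-i\varphi_t$ is skew-symmetric. For test functions $f$,
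$$\iint|(S+A)f|^2\ge\iint\bar f\,[S,A]f=8N\iint\Big|f_x+\frac i2\psi'f\Big|^2+\iint(32N^3X^2+2NX\psi'')|f|^2.$$
Hence, for large $N$ and for $g$ compactly supported in $\{X>1\}$,
$$N^{3/2}\|e^\varphi g\|_{L^2_{t,x}}\le\|e^\varphi\cS g\|_{L^2_{t,x}}.$$
By mollification, this holds as soon as $g$ and $\cS g$ belong to $L^2$.

Let $d>0$, and take $g=\theta(X)u$, where $\theta$ is smooth, equal to $0$ for $X\le1+d$ and to $1$ for $X\ge1+2d$. Then $g$ is supported in $d\le x\le R$, away from the endpoints of $J$. Since $u$ is bounded, $|\cS g|\le C|g|+F$, where $F\in L^2$ is supported in $X\le1+2d$. We absorb the first term and let $N\to\infty$. This shows that $g=0$ for $X>1+2d$.

Since $d$ and $J'$ are arbitrary, $u=0$ for $x\ge0$. In particular $u(t,0)=0$, so $u$ solves the equation without potential on the whole line. The same argument, after translations in $x$, gives $u=0$.
\end{proof}

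\end{document}
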